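\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Theorem}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Corollary}[Def]{Corollary}
\newtheorem{Remark}[Def]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\Var}{Var}

\title{The sharp transition between rapid and slow mixing in high-dimensional $\Z_2$ hyperlattice gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

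\begin{abstract}
Glauber dynamics for $\Z_2$ hyperlattice gauge theory, with spins on the $k$-cells of the torus $\Z_N^m$, is known to mix rapidly at very high temperature and slowly at very low temperature. We close the gap between these regimes when $m$ is large and $k/m$ is bounded away from $0$ and $1$. There is a single critical point $\beta_c$. Below it, the relaxation time is bounded uniformly in $N$ and Wilson loops obey an area law. Above it, the mixing time is at least $\exp(cN^{m-k-1})$ and Wilson loops obey a perimeter law. The transition is of first order. In the self-dual dimension $m=2k+2$ we obtain $\beta_c=\frac12\log(1+\sqrt2)$ for all large $k$, as predicted by Wegner's duality.
\end{abstract}

\section{Introduction}
We first describe what is known about the phase transition of the model. We then fix notation, state the results and explain the proof.

\subsection{Literature}
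Wegner \cite{Wegner} introduced Ising models with spins on the $k$-cells of an $m$-dimensional lattice and showed that degree $k$ is dual to degree $m-k-2$. When $m=2k+2$ the model is self-dual. If it has only one transition, this must then occur at the Kramers--Wannier point $\frac12\log(1+\sqrt2)$. Mean-field theory and simulations indicate that gauge theories in dimension four and higher do have a single transition, which is of first order \cite{BDI,CJR}.

The corresponding mathematical conjecture, stated for instance in \cite{DS2}, is that for all $k\le m-2$ one critical point separates an area law from a perimeter law. For $k=0$ this is sharpness for the Ising model \cite{ABF}. For $k=m-2$ it has been proved using duality with the Ising model \cite{DS2,Aiz}. For $1\le k\le m-3$, neither the model nor its dual is an ordinary spin system, and we know of no case in the literature where the conjecture is established for the group $\Z_2$. It is known for four-dimensional Potts gauge theory with a large number of states \cite{LMR}. Duncan and Schweinhart \cite{DS1} found a sharp threshold for giant cycles at the self-dual point of the plaquette random-cluster model, but this does not give the decay of Wilson loops. First-order transitions caused by high dimension were proved for spin systems in \cite{BC}, by means of infrared bounds.

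The dynamical picture has the same gap. Stahl, Placke, Khemani and Li \cite{Stahl} showed that the model with $k=1$, $m=3$ mixes exponentially slowly at low temperature. The work closest to ours is that of Malacan \cite{Mal}, who treats all $k\le m-2$. He proves logarithmic mixing when $\tanh\beta<1/(2(m-k)(2k+1))$, and exponentially slow mixing when $2\beta>1+\log(2(2k+3)(m-k-1)-1)$. For $k$ proportional to $m$, this leaves open all $\beta$ between order $m^{-2}$ and order $\log m$. We show that in high dimension this intermediate regime reduces to one point.

\subsection{Model}
Let $C_k$ be the set of $k$-cells of $\Z_N^m$, $N\ge3$. A $k$-\emph{form} is a map $\tau:C_k\to\Z_2$. For a $(k+1)$-cell $f$ we let $d\tau(f)$ be the sum of $\tau$ over the faces of $f$. The model at inverse temperature $\beta>0$ is
\[
\mu(\tau)=\frac1{Z_{\beta,N}}\exp\Big(\beta\sum_{f\in C_{k+1}}(-1)^{d\tau(f)}\Big).
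\]
For $1\le r\le N/2$, let $Q_r$ be a $(k+1)$-dimensional coordinate cube of side $r$. Its \emph{Wilson loop} is $W_r=(-1)^{\tau(\partial Q_r)}$.

\subsection{Glauber dynamics and mixing times}
Under heat-bath Glauber dynamics, each spin is resampled at rate one from $\mu$ given all other spins. The \emph{relaxation time} $t^N_{\rm rel}$ is the best constant in
\[
\Var_\mu(F)\le t^N_{\rm rel}\sum_{a\in C_k}\mu(\Var_aF),
\]
where $\Var_a$ is the variance given the spins off $a$. We write $t^N_{\rm mix}$ for the worst-case total variation mixing time with threshold $1/4$. By \cite[Chapter 20]{LP},
\begin{equation}\label{eq:relmix}
(\log2)\,t^N_{\rm rel}\le t^N_{\rm mix}\le C(\beta,k,m)\,N^m\,t^N_{\rm rel}.
\end{equation}

\subsection{Main results}
\begin{Theorem}\label{thm:mix}
For every $\alpha\in(0,\frac12)$ there is $m_0$ such that the following holds. If $m\ge m_0$ and $\alpha m\le k\le(1-\alpha)m$, there is $\beta_c=\beta_c(k,m)$ such that, with constants $c,C>0$ independent of $N$:
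\begin{enumerate}[label=(\alph*)]
\item for every $\beta<\beta_c$, we have $t^N_{\rm rel}\le C$ and $t^N_{\rm mix}\le CN^m$;
\item for every $\beta>\beta_c$, both $t^N_{\rm rel}$ and $t^N_{\rm mix}$ are at least $c\exp(cN^{m-k-1})$.
\end{enumerate}
\end{Theorem}

The same point is the equilibrium critical point.

\begin{Theorem}\label{thm:eq}
In the setting of Theorem \ref{thm:mix}, with constants independent of $N$ and $r$:
\begin{enumerate}[label=(\alph*)]
\item for every $\beta<\beta_c$, we have $\mu(W_r)\le C\exp(-cr^{k+1})$;
\item for every $\beta>\beta_c$, we have $\mu(W_r)\ge\exp(-Cr^k)$;
\item the pressure $\lim_NN^{-m}\log Z_{\beta,N}$ is not differentiable at $\beta_c$;
\item $|\tanh\beta_c-(2^{(k+1)/m}-1)|\le m^{-5}$, and $e^{-2\beta_c(k,m)}=\tanh\beta_c(m-k-2,m)$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}
For all sufficiently large $k$ and $m=2k+2$, both theorems hold with $\beta_c=\frac12\log(1+\sqrt2)$.
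\end{Corollary}

\begin{Remark}
We do not compute $m_0$, and the case $k=1$, $m=4$ remains open. Below $\beta_c$ we prove a uniform spectral gap and hence polynomial mixing. We do not prove logarithmic mixing in this whole range.
\end{Remark}

\subsection{Contribution and proof strategy}
Put $n=k+1$ and $R=n/m$. The high-temperature expansion is a gas of $n$-cycles with weight $\lambda^{|z|}$, where $\lambda=\tanh\beta$. The cycles form a linear code of rate $1-R$. A random code of this rate has a first-order transition at $\lambda=2^R-1$, between a phase with no cycles and a phase with dense cycles. Our main estimate, Proposition \ref{prop:main}, says that the cycle gas behaves in this way locally. It also shows that the region where a cycle is dense pays a cost proportional to its perimeter. For a flat interface in a unit cube this cost is only of order $1/m$ per cell, so a mean-field approximation with error $o(1)$ would not detect it. Our error is smaller than every power of $m$.

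Section \ref{sec:bern} treats independent random sets of cells. It uses the symmetry argument of Kudekar et al.\ \cite{KKM} for erasure channels, and an amplification by unions and intersections in the spirit of Moore and Shannon \cite{MS}. Section \ref{sec:count} proves the main estimate. The comparison of weight enumerators with erasures is inspired by Samorodnitsky \cite{Sam}; what we add is the strict gain that produces the perimeter term. The description of cycles by sparse samples follows the container idea of Sapozhenko \cite{Sap}. Section \ref{sec:crit} locates the critical point by the chessboard method of Koteck\'y and Shlosman \cite{KS} and proves Theorem \ref{thm:eq}. Its sprinkling steps are modelled on \cite{BT} and \cite{GP}. Section \ref{sec:rapid} proves rapid mixing, using a recursion of Martinelli and Olivieri \cite{MO} in the form of \cite{HS}. Section \ref{sec:slow} inserts our estimates into the bottleneck construction of \cite{Mal}.

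\section{Discrete calculus and random sets of cells}\label{sec:bern}
In Sections \ref{sec:bern}--\ref{sec:crit} we study $n$-cycles for any $n$ with $R\coloneqq n/m\in[\alpha/2,1-\alpha/2]$. Later we take $n=k+1$ and $n=m-k-1$. Set
\[
t=2^R-1,\qquad \lambda^+=\frac{2\lambda}{1+\lambda},\qquad \lambda^*=\frac{1-\lambda}{1+\lambda}.
\]
By convexity of $2^x$ there is $\Delta=\Delta(\alpha)>0$ with $t+\Delta\le R\le t^+-\Delta$.

Up to Section \ref{sec:chess} inclusive, $m$ is large and $N\ge e^m$. Constants $c,C$ depend only on $\alpha$ and on parameters declared to be fixed. We write $\delta_m$ for any error that is $O(m^{-A})$ for every $A$.

\subsection{Cells, cycles and duality}
Write $[x;I]$ for the cell with lowest vertex $x$ and direction set $I$. We label each cell by twice its centre, a point of $\Z_{2N}^m$, so that its dimension is its number of odd coordinates. Distances between cells refer to these labels. The box $\Lambda_r(y)$ consists of the cells within $\ell^\infty$-distance $r$ of $y$.

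Let $E$ be the set of $n$-cells. We identify chains and forms with their supports. A \emph{cycle} is a set $z\subset E$ with $\partial z=0$. Two cells of $E$ are \emph{linked} if their $\ell^1$-distance is $2$; the words \emph{connected} and \emph{cluster} refer to this relation. The clusters of a cycle are cycles, and each cell of a cycle is linked to at least $2n$ of its other cells. For $\omega\subset E$, let $\nul(\omega)$ be the dimension of the space of cycles contained in $\omega$, and let $\core(\omega)$ be their union. The function $\nul$ is supermodular and its increments lie in $\{0,1\}$.

Translation by $(1,\dots,1)$ is the duality map. It sends closed $n$-forms to $(m-n)$-cycles and preserves distances. The Betti numbers of the torus are $\binom mi$, so $\partial$ has rank $(N^m-1)\binom{m-1}{n-1}$ on $n$-chains. Since the exact forms are the orthogonal complement of the cycles,
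\begin{equation}\label{eq:dualrank}
\nul(\omega)=|\omega|-R|E|+\tbinom{m-1}{n-1}+\dim\{\text{exact $n$-forms contained in }E\setminus\omega\}.
\end{equation}

Write $f\sim_ig$ if $g$ is obtained from $f$ by changing $i$ odd and $i$ even coordinates by $\pm1$. The symmetries of the torus act transitively on such ordered pairs. We use three symmetric averaging operators on $E$: $M_1$ averages over $g\sim_1f$, $M$ averages over $g\sim_6f$, and $\Pi$ averages over $E\cap\Lambda_{m^2}(f)$. The entries of $M$ are at most $Cm^{-12}$. The \emph{perimeter} of $S\subset E$ is $\per(S)=\langle\one_S,M_1\one_{S^c}\rangle$. It changes by at most one when a cell is added or removed.

Each cell of $E\cap\Lambda_{m^2}(f)$ is joined to $f$ by at most $Cm^3$ steps $\sim_1$. Applying a random symmetry to $S$ and taking a union bound along a path gives
\begin{equation}\label{eq:paths}
\langle\one_S,M\one_{S^c}\rangle\le6\per(S),\qquad \langle\one_S,\Pi\one_{S^c}\rangle\le Cm^3\per(S).
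\end{equation}

\subsection{The threshold for independent cells}
Under $\Prob_\lambda$, each cell belongs to $\omega$ independently with probability $\lambda$. Put $\nu(\lambda)=\E_\lambda\nul(\omega)/|E|$. Then $\nu'(\lambda)$ is the probability that $f$ lies on a cycle in $\omega\cup\{f\}$, so $\nu'$ is increasing.

Fix $J\subset[m]$ of size $h$. A \emph{piece} is a set $P=\{[x;I_0\cup I]:I\subset J,\ |I|=j\}$, where the vertex $x$ and the set $I_0\subset[m]\setminus J$ are given and $j=n-|I_0|$. The pieces partition $E$. We identify $P$ with the family of $j$-subsets of $J$. A \emph{$P$-cycle} is a subfamily in which every $(j-1)$-subset of $J$ is covered an even number of times, and $\nul_P$ is defined accordingly.

\begin{Lemma}\label{lem:pieces}
For every $\omega\subset E$, we have $\nul(\omega)\le\sum_P\nul_P(\omega\cap P)+m|E|/N$.
\end{Lemma}
\begin{proof}
Delete the cells with some $x_i=N-1$; there are at most $m|E|/N$ of them. Order the remaining pieces by increasing $\sum_ix_i$, and then by decreasing $|I_0|$. Every coface of $[x;I_0\cup I']$, with $I'\subset J$ and $|I'|=j-1$, lies in $P$, lies in an earlier piece, or was deleted. So the restriction of a cycle to the first piece $P$ that it meets is a $P$-cycle. Filtering the cycle space by this first piece gives the bound.
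\end{proof}

\begin{Lemma}\label{lem:kkl}
Fix $\epsilon\in(0,\Delta]$. Let $h$ be odd and large, and let $|j/h-R|\le\epsilon/4$. Let $\theta_P(\lambda)$ be the $\Prob_\lambda$-probability that a given $f\in P$ lies on a $P$-cycle in $\omega\cup\{f\}$. Then $\theta_P(R-\epsilon)\le h^{-c}$.
\end{Lemma}
\begin{proof}
Talagrand's inequality \cite[Corollary 1.2]{Tal} gives $\theta_P'\ge c\,\theta_P(1-\theta_P)\log(1/I)$, where $I$ is the largest probability that a given cell is pivotal. Since $h$ is odd, the permutations of $J$ fixing $f$ have orbits of size at least $\min(j,h-j)\ge ch$ on $P\setminus\{f\}$. Russo's formula therefore gives $I\le C\theta_P'/h$. Distinguishing whether or not $\theta_P'\ge\sqrt h$, we obtain $\theta_P'\ge c(\log h)\theta_P(1-\theta_P)$.

If $\theta_P(R-\epsilon)>h^{-c'}$ for a sufficiently small $c'$, it follows that $\theta_P(R-\epsilon/2)=1-o(1)$. Then $\int_0^1\theta_P\ge1-R+\epsilon/2-o(1)$. But the simplex is acyclic, so $\int_0^1\theta_P=\nul_P(P)/|P|=1-j/h$. This is a contradiction.
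\end{proof}

On the whole torus the error is much smaller.

\begin{Lemma}\label{lem:background}
For fixed $\epsilon\in(0,\Delta]$, each of $\nu(R-\epsilon)$, $\nu'(R-\epsilon)$ and $\nu(R+\epsilon)-\epsilon$ is at most $\delta_m$.
\end{Lemma}
\begin{proof}
Let $\lambda\le R-\epsilon/3$. Let $h$ be the largest odd integer not exceeding $\sqrt m$, and take disjoint sets $J_1,\dots,J_h\subset[m]$ of size $h$. Each cell $f$ lies in one piece for each $J_i$. Let $X_f$ be the fraction of these pieces $P$ in which $f$ lies on a $P$-cycle in $\omega\cup\{f\}$. The $h$ events are independent, because the pieces meet only in $f$. For all but a fraction $e^{-m^c}$ of the cells, all $h$ pieces satisfy the hypothesis of Lemma \ref{lem:kkl} with $\epsilon/3$. For these cells, Hoeffding's inequality gives $\Prob_\lambda(X_f>m^{-c})\le e^{-m^c}$.

Apply Lemma \ref{lem:pieces} to $\core(\omega)$ and average over the $J_i$. This yields $\nul(\omega)\le\sum_{f\in\core(\omega)}X_f+m|E|/N$. Since $\Prob_\lambda(f\in\core(\omega))=\lambda\nu'(\lambda)$, we get
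\[
\nu(\lambda)\le m^{-c}\nu'(\lambda)+\delta_m\qquad(\lambda\le R-\epsilon/3).
\]
Integration gives $\nu(R-2\epsilon/3)\le\delta_m+e^{-\epsilon m^c/3}$, and convexity gives the first two bounds. The third follows from \eqref{eq:dualrank} and the first bound for $(m-n)$-cycles.
\end{proof}

\subsection{An isoperimetric inequality}
Fix $\epsilon\in(0,\Delta]$. For $S\subset E$, let $\pi^S$ be a random set containing cells independently, with probability $R+\epsilon$ on $S$ and $R-\epsilon$ off $S$. Define
\[
\Phi(S)=|S|\,\nu(R+\epsilon)+|S^c|\,\nu(R-\epsilon)-\E\nul(\pi^S).
\]
This function is invariant under symmetries and vanishes at $\emptyset$ and $E$. Coupling all the $\pi^S$ by the same uniform variables shows that it is submodular.

\begin{Prop}\label{prop:iso}
For all $S\subset E$, we have $\Phi(S)\ge c\per(S)$.
\end{Prop}
\begin{proof}
List the images of $S$ under all symmetries. Repeatedly replace two non-nested sets by their union and intersection. This does not increase the sum of $\Phi$, and it ends in a chain that covers all cells equally often. Such a chain consists of copies of $\emptyset$ and $E$. Hence $\Phi\ge0$. In particular, $\Phi$ is subadditive under both unions and intersections.

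For a random set $S$ with invariant law, put
\[
s=\Prob(f\in S),\quad v=s(1-s),\quad b=\Prob(f\in S,\ g\notin S)\ \ (f\sim_1g),\quad \varphi=\E\Phi(S)/|E|.
\]
It suffices to prove $\varphi\ge cb$, and we may assume $v>0$.

\smallskip\noindent\textit{Claim.} If $b\ge v/12$, then $\varphi\ge cv$.

\noindent\textit{Proof of the claim.} Assume $s\le\frac12$; otherwise exchange unions with intersections and sets with complements. Fix a large odd $h$ and a set $J$ of size $h$. By Lemma \ref{lem:kkl}, applied with a small multiple of $\epsilon$, we can arrange that $\sum_P\E_R\nul_P(\omega\cap P)\le\epsilon|E|/10$.

Let $S_1$ be the union of $q=\lceil1/(4s)\rceil$ independent copies of $S$. Its density $s_1$ lies in $[\frac15,\frac34]$, and its value of $b$ is $(1-s)^q-(1-s-b)^q\ge c$. Two cells related by $\sim_1$ have a common $\sim_i$-neighbour for every $i\le h$. The triangle inequality therefore gives $\Prob(g\in S_1\mid f\in S_1)\le1-c$ for all distinct $f,g$ in a piece.

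Let $S_2$ be the intersection of $L$ independent copies of $S_1$. Let $S_3$ be the union of $\lceil s_1^{-L}\log2\rceil$ independent copies of $S_2$. With probability $1-O(4^h(1-c)^L)$, none of these copies contains two cells of a given piece $P$. By Poisson approximation, $S_3\cap P$ converges to a uniformly random subset of $P$ as $L\to\infty$, uniformly in $m$. So $\pi^{S_3}\cap P$ has law close to $\Prob_R$. For a large constant $L$, Lemma \ref{lem:pieces} gives $\E\nul(\pi^{S_3})\le\epsilon|E|/5$. Since $\nu(R+\epsilon)\ge\epsilon$ by \eqref{eq:dualrank}, we get $\E\Phi(S_3)\ge\epsilon|E|/4$. We used at most $C/s$ copies of $S$, so subadditivity proves the claim.

\smallskip
Now run the following Markov chain on laws. While $b<v/12$, replace the law of $S$ by that of the intersection or the union of two independent copies, with probability $\frac12$ each. Then $\varphi$ is a nonnegative supermartingale, and $s$ is a martingale with increments $\pm v$. In particular $v\to0$ on the event that the chain never stops.

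The two possible new values of $b$ are $b_\cap=b(2s-b)$ and $b_\cup=b(2-2s-b)$, with sum $2b-2b^2$. Moreover,
\[
\frac v{b^2}\Big(\frac{b_\cap^2}{v_\cap}+\frac{b_\cup^2}{v_\cup}\Big)\ge\frac{4s}{1+s}+\frac{4(1-s)}{2-s}-8b=\frac{4(1+2v)}{2+v}-8b\ge2+2v .
\]
Hence $\psi=b+b^2/v$ is a submartingale. As $b\le2v$, we have $\psi\le6v$. By the claim and optional stopping,
\[
b\le\psi\le6\,\E[v_{\rm final};\text{ the chain stops}]\le C\,\E[\varphi_{\rm final};\text{ the chain stops}]\le C\varphi.\qedhere
\]
\end{proof}

For $S\subset E$, define
\[
g_S(\omega)=\nul(\omega)-\sum_{f\in S}(\omega_f-R).
\]

\begin{Corollary}\label{cor:ref}
For fixed $\epsilon$ and all $S\subset K\subset E$, we have $\E g_S(\pi^S\cap K)\le-c\per(S)+\delta_m|K|$.
\end{Corollary}
\begin{proof}
We have $\nul(\pi^S\cap K)\le\nul(\pi^S)-\nul(\pi^S\setminus K)$. Deleting cells outside the core does not change $\nul$, so $\E\nul(\pi^S\setminus K)\ge|E|\nu(R-\epsilon)-|K|\nu'(R-\epsilon)$. Now apply Proposition \ref{prop:iso} and Lemma \ref{lem:background}.
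\end{proof}

\section{Counting cycles}\label{sec:count}
This section contains the main estimate and two consequences of it. Put
\[
\sigma=\frac t{1+t},\qquad \rho=\frac{R-t}{1-t},\qquad\text{so that}\quad\Delta\le\rho<\sigma.
\]
Here $\sigma$ is the density of a typical cycle in the dense phase, and $\rho$ will separate dense from sparse regions. Given $S\subset K\subset E$, let $s_f=-1$ on $S$ and $s_f=1$ off $S$. We say that $S$ \emph{outlines} a set $z\subset K$ if
\[
s_f\,(Mz(f)-\rho)\le\Delta/20\qquad\text{for all }f\in K .
\]

\subsection{The main estimate}
\begin{Prop}\label{prop:main}
There is $c_0>0$ such that, for all $S\subset K\subset E$ and all $(\lambda_f)\in[t-c_0,t+c_0]^K$,
\[
\sum_{\substack{z\subset K\text{ cycle}\\ S\text{ outlines }z}}\ \prod_{f\in z}\lambda_f\ \le\ 2\exp\big(-c_0\per(S)+\delta_m|K|\big)\prod_{f\in S}\frac{1+\lambda_f}{1+t}.
\]
\end{Prop}

For $\omega\subset K$, let $\hat\omega$ equal $\omega$ on $K$ and $t$ off $K$. Call $f\in K$ \emph{exceptional} if $s_f(M\hat\omega(f)-R)>\Delta/8$. Let $\mathcal A$ be the set of $\omega\subset K$ with at most $e^{-m}|K|$ exceptional cells.

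Let $\omega$ be any random element of $\mathcal A$. We reveal it in a random order, given by independent uniform labels $U_f\in[0,1]$. For $f\in K$ and $x\in[0,1]$, set
\[
a_f(x)=\E\big[\omega_f\mid U,\ (\omega_g:g\ne f,\ U_g\le x)\big],\qquad b_f(x)=s_f(a_f(x)-R).
\]
These are martingales in $x$ and do not depend on $U_f$. Given $\gamma\in(0,\Delta/4]$, call $f$ \emph{irregular at time $x$} if $a_f(x)$ is at distance more than $\gamma$ from both $t$ and $t^+$. Let $r_f(x)$ be the probability of this event, and let $e_f(x)=\E\,b_f(x)_+$, which is increasing in $x$. Put
\[
e=\sum_{f\in K}e_f,\quad r=\sum_{f\in K}r_f,\quad\bar e=\int_0^1e,\quad\bar r=\int_0^1r,\quad G=\E g_S(\omega)-\bar e .
\]

\begin{Lemma}\label{lem:key}
There are $\gamma,c_1>0$, depending only on $\alpha$, such that
\[
G\le-c_1\big(\bar e+\per(S)\big)+\tfrac12\gamma^2\bar r+\delta_m|K| .
\]
\end{Lemma}

\begin{proof}
We derive three bounds on $G$ and then combine them. Throughout, we omit errors $\delta_m|K|$. In Steps 1--4 the constants $c,C$ depend only on $\alpha$. At a regular cell, either $b_f\le-3\Delta/4$ or $|b_f-\Delta_f|\le\gamma$, where $\Delta_f\in[\Delta,1]$ equals $t^+-R$ off $S$ and $R-t$ on $S$.

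Our tool is the following interpolation. Let $\omega^x$ agree with $\omega$ on $\{U_f\le x\}$, and on the other cells let it consist of independent Bernoulli variables of mean $R+s_f\eta$. Then
\begin{equation}\label{eq:interp}
\E g_S(\omega)\le\E g_S(\omega^x)+\sum_{f\in K}\int_x^1\E(b_f(y)-\eta)_+\,dy .
\end{equation}
To see this, restore the true values one at a time, in increasing order of labels. The increment of $g_S$ at $f$, multiplied by $s_f$, lies in $[0,1]$. So the step at $f$ changes the conditional expectation by $b_f(U_f)-\eta$ times a number in $[0,1]$.

\smallskip\noindent\textit{Step 1: a bound with arbitrarily small loss.}
Take $x=0$ and $\eta=-\epsilon$, with $\epsilon\le\Delta/2$ fixed. Corollary \ref{cor:ref} gives
\begin{equation}\label{eq:base}
\E g_S(\omega)\le\sum_f\int_0^1\E(b_f(y)+\epsilon)_+\,dy .
\end{equation}
This holds for every random subset of $K$, whether or not it lies in $\mathcal A$. Since
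\begin{equation}\label{eq:prob}
\Prob(b_f(y)>-\Delta/2)\le\frac{e_f(y)}{\Delta_f-\gamma}+r_f(y),
\end{equation}
we obtain
\begin{equation}\label{eq:zero}
G\le C\epsilon(\bar e+\bar r).
\end{equation}

\smallskip\noindent\textit{Step 2: information that arrives late is costly.}
Fix $x_0>0$. For $x_0\le x\le\Delta/16$, put
\[
D_1=\frac1x\int_0^x(e(x)-e(y))\,dy,\qquad D_2=\int_x^1(e(y)-e(x))\,dy .
\]
Note that $e(x)\le2\bar e$. Use \eqref{eq:interp} with $\eta=x\Delta/4$. Then apply \eqref{eq:base} to $\omega^x$, with fresh labels and $\epsilon=\gamma x_0\Delta/4\le\gamma\eta$.

Given $(U_g,\omega^x_g)_{g\neq f}$, the mean of $\omega^x_f$ is $R+s_f(xb_f(x)+(1-x)\eta)$. By Jensen's inequality,
\[
\E g_S(\omega^x)\le\sum_f\E\big(xb_f(x)+(1-x)\eta+\epsilon\big)_+\le xe(x)+\big((1-x)\eta+\epsilon\big)\sum_f\Prob(b_f(x)>-\Delta/2).
\]
For the other term in \eqref{eq:interp} we use
\[
\E(b_f(y)-\eta)_+\le e_f(y)-\eta\,\Prob(b_f(y)>\eta)\le e_f(y)-\eta\,\frac{e_f(y)-r_f(y)}{\Delta_f+\gamma}.
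\]
Add these bounds and use \eqref{eq:prob}. The two terms $(1-x)\eta\, e_f(x)/(\Delta_f\mp\gamma)$ cancel up to $C\gamma\eta\, e_f(x)$. Hence
\begin{equation}\label{eq:A}
G/x\le D_1-cD_2+C\big(\gamma\bar e+r(x)+\bar r\big).
\end{equation}

\smallskip\noindent\textit{Step 3: information that arrives early creates perimeter.}
Let $T=\{f\in K:U_f\le x\}$ and $W=\{f\in K\setminus T:b_f(x)>0\}$. Let $S'=S\triangle W$, with signs $s'_f$. These sets are determined by $(T,\omega|_T)$.

First replace $\omega$ on $T$ by Bernoulli variables of mean $R-s_f\Delta/2$. We have $(b_f+\Delta/2)_+\le2(b_f)_+$ at regular cells. So \eqref{eq:interp}, with the labels $1-U_f$, shows that the cost of this replacement is at most
\[
\int_{1-x}^1(2e+r)\le4x\bar e+2D_2+\bar r .
\]

Next, $g_S=g_{S'}+\sum_{f\in W}s_f(\omega_f-R)$, and the last sum has mean $(1-x)e(x)\le\bar e$. Condition on $(T,\omega|_T)$ and replace $\omega$ on $K\setminus T$ by Bernoulli variables of mean $R-s'_f\Delta/2$. Let $\chi_f=-1$ if $b_f(x)>0$ and $\chi_f=1$ otherwise. The proof of \eqref{eq:interp}, applied to $g_{S'}$, bounds the cost by $\sum_f\int_x^1\E(\chi_fb_f(y)+\Delta/2)_+dy$. By the martingale property,
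\[
\E(\chi_fb_f(y))_+=e_f(y)-\E[b_f(y);\,b_f(x)>0]=e_f(y)-e_f(x).
\]
This cost is therefore at most $2D_2+\bar r$. Given $S'$, the resulting set has the law of $\pi^{S'}\cap K$ with $\epsilon=\Delta/2$. Corollary \ref{cor:ref} now gives
\begin{equation}\label{eq:B0}
G\le-c\,\E\per(S')+C(D_2+x\bar e+\bar r).
\end{equation}

\smallskip\noindent\textit{Step 4: the perimeter of $S'$ controls $\bar e$.}
Here we use $\omega\in\mathcal A$. Condition on $(T,\omega|_T)$, take $f\in W$, and let $q_f$ be the conditional probability that $f$ is exceptional. The conditional mean of $s_f(M\hat\omega(f)-R)$ is at most $\Delta/8+q_f$.

Let $B_f$ be the set of cells $g$ that lie in $T$, or are irregular at time $x$, or satisfy $s'_g\neq s'_f$. For $g\notin B_f$, including $g\notin K$, the conditional mean of $s'_g(\hat\omega_g-R)$ is at most $-3\Delta/4$, and $s'_g=-s_f$. It follows that $2M(f,B_f)+q_f\ge5\Delta/8$. By Hoeffding's inequality, $M(f,T)\le\Delta/8$ except with probability $e^{-m}$. Sum over $f\in W$ and use \eqref{eq:paths} and $\sum_fq_f\le e^{-m}|K|$. We get
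\[
\E|W|\le C\big(\E\per(S')+r(x)\big).
\]
Also $\bar e\le e(x)+D_2\le2\E|W|+D_2$ and $\per(S)\le\per(S')+|W|$. So \eqref{eq:B0} implies
\begin{equation}\label{eq:B}
G\le-c\big(\bar e+\per(S)\big)+C\big(D_2+x\bar e+r(x)+\bar r\big).
\end{equation}

\smallskip\noindent\textit{Step 5: choice of parameters.}
Adding a constant multiple of \eqref{eq:A} to \eqref{eq:B} removes $D_2$:
\[
(1+C/x)\,G\le-c\big(\bar e+\per(S)\big)+C'\big(D_1+(\gamma+x)\bar e+r(x)+\bar r\big).
\]
Choose $\gamma$ and $x_1$ small and $L$ large, and put $x_0=e^{-L}x_1$. The derivative of $x^{-1}\int_0^xe$ is $D_1/x$, so $\int_{x_0}^{x_1}D_1\,dx/x\le2\bar e$. Hence some $x\in[x_0,x_1]$ satisfies $D_1+r(x)\le(2\bar e+\bar r/x_0)/L$. For this $x$ we obtain
\[
G\le-c_2\big(\bar e+\per(S)\big)+C_2\bar r,
\]
with $c_2,C_2$ depending only on $\alpha$. Finally, take the convex combination of this bound and \eqref{eq:zero} in which this bound has weight $\gamma^2/(4C_2)$, and choose $\epsilon$ in \eqref{eq:zero} small.
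\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\Prob_\lambda$ be the product law on subsets of $K$ with parameters $\lambda_f$. Suppose that $S$ outlines $z$. Given $z\subset\omega$, the mean of $M\hat\omega-R$ is within $c_0$ of $(1-t)(Mz-\rho)$. For $c_0\le\Delta/20$, the inequalities of Hoeffding and Markov give $\Prob_\lambda(\mathcal A\mid z\subset\omega)\ge\frac12$. Thus the sum in the proposition is at most $2\Xi$, where
\[
\Xi=\sum_{\omega\in\mathcal A}\Prob_\lambda(\omega)2^{\nul(\omega)}.
\]
Let $\omega$ have law proportional to the summand. Write $\kl(a|\lambda)$ for the relative entropy of two Bernoulli laws. The chain rule for relative entropy gives
\[
\log\Xi=\log2\cdot\E\nul(\omega)-\sum_f\int_0^1\E\kl(a_f(x)|\lambda_f)\,dx .
\]
We use the identity
\[
\kl(a|\lambda)-(a-R)\log2+\log\frac{1+\lambda}{1+t}=\kl(a|\lambda^+).
\]
Put $\tilde\lambda_f=\lambda_f^+$ on $S$ and $\tilde\lambda_f=\lambda_f$ off $S$. Then
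\[
\log\Xi=\sum_{f\in S}\log\frac{1+\lambda_f}{1+t}+\log2\cdot\E g_S(\omega)-\sum_f\int_0^1\E\kl(a_f(x)|\tilde\lambda_f)\,dx .
\]
For $c_0\le\gamma/10$ we have
\[
\kl(a_f|\tilde\lambda_f)\ge(b_f)_+\log2+\gamma^2\one\{f\text{ irregular}\}-c_0\one\{b_f>0\}.
\]
When $b_f\le0$ this follows from Pinsker's inequality. When $b_f>0$, first use the identity to exchange $\lambda_f$ and $\lambda_f^+$. By \eqref{eq:prob}, the last two terms of $\log\Xi$ therefore add up to at most $G\log2-\gamma^2\bar r+Cc_0(\bar e+\bar r)$. Lemma \ref{lem:key} completes the proof once $c_0$ is small.
\end{proof}

\subsection{Cycles of intermediate and of low density}
To apply Proposition \ref{prop:main} we need to know that few outlines suffice.

\begin{Lemma}\label{lem:outline}
Let $K\subset E$ and $m^{-30}|K|\le s\le|K|$. There is a family of at most $\exp(Csm^{-6}\log m)$ subsets of $K$ such that every $z\subset K$ with $|z|\le s$ is outlined by one of them.
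\end{Lemma}
\begin{proof}
Keep each cell of $z$ independently with probability $m^{-6}$, obtaining $z'$. The variable $m^6Mz'(f)$ has mean $Mz(f)$ and variance at most $Cm^{-6}Mz(f)$. By Chebyshev's inequality we can choose $z'$ so that $|z'|\le Csm^{-6}$ and the error exceeds $\Delta/20$ on at most $Csm^{-6}$ cells. Correcting the set $\{f\in K:m^6Mz'(f)\ge\rho\}$ on some of these cells gives an outline. It is determined by two subsets of $K$ of size at most $Csm^{-6}$.
\end{proof}

Put $a=\Delta/100$ and $\bar t=t+m^{-5}$.

\begin{Lemma}\label{lem:gap}
The sum of $t^{|z|}$ over all cycles is at most $\exp(C|E|m^{-6}\log m)$. The sum of $\bar t^{\,|z|}$ over the cycles with $a/2\le\Pi z\le3\sigma/4$ everywhere is at most $\exp(-c|E|m^{-4})$.
\end{Lemma}
\begin{proof}
Take $K=E$. The first bound follows from Proposition \ref{prop:main} and Lemma \ref{lem:outline}. For the second, we may fix the outline $S$ and replace $\bar t$ by $t$, at a cost $\exp(C|E|m^{-5})$. If $\per(S)\ge|E|m^{-4}$, take $\lambda_f=t$ in the proposition.

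Otherwise \eqref{eq:paths} gives $\|\one_S-\Pi\one_S\|_1\le C|E|/m$. Up to errors of this order, $|z\cap S|\le3\sigma|S|/4$ and $|z\setminus S|\ge a|S^c|/2$. Take $\lambda_f=te^{-h}$ on $S$ and $\lambda_f=te^h$ off $S$. Here $h$ is a small constant, chosen so that $(1+te^{-h})/(1+t)\le e^{-0.9\sigma h}$. The sum is then at most
\[
2\exp\big(-0.15\,\sigma h|S|-ah|S^c|/2+C|E|/m\big)\le e^{-c|E|}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:thin}
Let $\Gamma\subset E$ be a nonempty set of cells at mutual $\ell^1$-distance more than $52$. Consider the cycles $z\supset\Gamma$ with $\Pi z\le2a$ everywhere, all of whose clusters meet $\Gamma$. The sum of $\bar t^{\,|z|}$ over these cycles is at most $e^{-cm|\Gamma|}$.
\end{Lemma}
\begin{proof}
Distances in this proof are $\ell^1$-distances. Call $f$ \emph{crowded} if $Mz(f)\ge\Delta/2$. Let $X$ be a maximal set of crowded cells at mutual distance more than $24$. Let $K'$ and $K''$ be its neighbourhoods of radius $24$ and $26$. Let $Y$ be a maximal subset of $z\setminus K''$ with mutual distances more than $4$. Let $K$ be the union of $K''$ and the $4$-neighbourhood of $Y$, and put $u=|X|+|Y|$. Then
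\[
z\subset K,\qquad|K|\le m^{27}u,\qquad|z|\ge cm^{12}|X|,\qquad|z\setminus K'|\ge2n|Y| .
\]
Each cell of $\Gamma$ is within distance $26$ of $X\cup Y$, so $u\ge|\Gamma|$. Each cell of $X\cup Y$ is joined to $\Gamma$ within $\Gamma\cup X\cup Y$ by steps of length at most $54$. Hence there are at most $m^{Cu}$ pairs $(X,Y)$ with a given $u$.

Fix $X$, $Y$, the size $s=|z|$, and an outline $S$ from Lemma \ref{lem:outline}. The cells of $S$ are crowded, so $S\subset K'$. Moreover $\Pi\one_S\le(2/\Delta)\Pi Mz\le\frac12$, since $\Pi Mz\le2a+O(1/m)$. Thus \eqref{eq:paths} gives $|S|\le Cm^3\per(S)$.

Apply Proposition \ref{prop:main} with $\lambda_f=t+m^{-4}$ on $K'$ and $\lambda_f=t+c_0$ on $K\setminus K'$. The product over $S$ is at most $e^{|S|/m^4}\le e^{c_0\per(S)}$. So the sum of $\prod_{f\in z}\lambda_f$ is at most $2e^{\delta_m|K|}$. On the other hand,
\[
\bar t^{\,|z|}\le\exp\big(-s/(2m^4)-c|z\setminus K'|\big)\prod_{f\in z}\lambda_f .
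\]
The factor $e^{-s/(4m^4)}$ pays for the choice of $S$. After summing over $s\le|K|$, the contribution of $(X,Y)$ is at most
\[
2|K|\exp\big(\delta_m|K|-cm^8|X|-cm|Y|\big)\le e^{-c'mu}.
\]
Summing over $(X,Y)$ proves the lemma.
\end{proof}

\section{The critical point}\label{sec:crit}
We now show that the density of the cycle gas jumps at one point. Below that point we prove exponential decay, even with wired boundary conditions.

\subsection{The random-cluster representation}
We use the plaquette random-cluster model \cite{HiSh,DS1} in the following form. Let $\mathcal C$ be a linear space of chains on a finite set of cells. Choose $z\in\mathcal C$ with probability proportional to $\lambda^{|z|}$. Let $\omega$ be the union of $z$ with an independent sample of $\Prob_\lambda$. The law of $\omega$ is
\[
\phi^{\mathcal C}_\lambda(\omega)\propto\Prob_\lambda(\omega)\,|\{z\in\mathcal C:z\subset\omega\}|,
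\]
and given $\omega$, the chain $z$ is uniform in this set. Given all other cells, $f$ belongs to $\omega$ with probability $\lambda^+$ if some $z\in\mathcal C$ satisfies $f\in z\subset\omega\cup\{f\}$, and with probability $\lambda$ otherwise. By Holley's criterion \cite[Chapter 2]{Gri}, these measures satisfy the FKG inequality and increase with $\lambda$ and $\mathcal C$.

We write $\phi_\lambda$ when $\mathcal C$ is the space of cycles of the torus. A \emph{relative cycle} of a box $\Lambda$ is a set of $n$-cells of $\Lambda$ whose boundary vanishes on every $(n-1)$-cell having all its cofaces in $\Lambda$. The relative cycles define the wired measure $\phi^1_{\Lambda,\lambda}$, and the cycles in $\Lambda$ define the free measure $\phi^0_{\Lambda,\lambda}$. In any larger domain, the conditional law on $\Lambda$ lies between these two.

If $\lambda_1<\lambda_2$, there is $\epsilon>0$, independent of $N$, with the following property. A sample of $\phi_{\lambda_2}$ still dominates $\phi_{\lambda_1}$ after each cell is deleted independently with probability $\epsilon$. Indeed, by FKG, the probability of $f\in\omega$ given any set of other cells has derivative in $\lambda$ bounded away from zero. The property follows by sampling the cells successively from common uniform variables, as in \cite{Sev}.

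Let $p_n(\lambda)=\lim_N|E|^{-1}\log\sum_z\lambda^{|z|}$, where the sum is over $n$-cycles. This is nonnegative and convex in $\log\lambda$. Free and wired boxes give the same limit, because the relevant dimensions differ by a boundary term. Call $\lambda$ \emph{smooth} if $p_n'(\lambda)$ exists. At a smooth point the free and wired limits have equal densities and hence coincide, exactly as in \cite[Chapter 4]{Gri}. By comparison of boundary conditions, this common measure is mixing and is the limit of $\phi_\lambda$. The mean density of $z$ then tends to $\lambda p_n'(\lambda)$.

The function $\lambda^{|z|}$ has a nonnegative Fourier transform, so no coset of a subspace has more weight than the subspace. In particular,
\begin{equation}\label{eq:sector}
\sum_{z\text{ closed $n$-form}}\lambda^{|z|}\le2^{\binom mn}\sum_{z\text{ exact $n$-form}}\lambda^{|z|}.
\end{equation}
Poisson summation and duality therefore give
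\begin{equation}\label{eq:duality}
p_n(\lambda)=\log\frac{1+\lambda}{1+t}+p_{m-n}(\lambda^*).
\end{equation}
With $v_n(\lambda)=(1+\lambda)p_n'(\lambda)$, this implies $v_n(\lambda)+v_{m-n}(\lambda^*)=1$.

\subsection{The jump}\label{sec:chess}
\begin{Prop}\label{prop:dich}
Let $\lambda$ be smooth with $|\lambda-t|\le m^{-5}$. Then either $v_n(\lambda)\ge3/5$ or $v_n(\lambda)\le1/5$. In the second case, the following holds for all large $\ell$ along a sequence $N\to\infty$. With $\phi_\lambda$-probability at least $0.9$, every cluster of $\core(\omega)$ meeting $\Lambda_{3\ell}(0)$ has diameter at most $\sqrt\ell$.
\end{Prop}
\begin{proof}
Consider the hyperplanes halfway between consecutive layers of vertices. Every parity constraint involves cells in only one closed half-space of such a plane. So the law of $z$ is reflection positive for these planes. The chessboard estimate \cite{FILS} then says the following. Tile the vertex set by $q$ congruent cubes, with an even number in each direction. Let $A$ be a reflection-invariant event depending on the cells that have a vertex in one tile. The probability that $A$ occurs in $u$ given tiles is at most $\Prob(A\text{ occurs in all tiles})^{u/q}$.

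Fix an integer $w\ge10$ with $1/w<\sigma/3$. Put $L=w^{2m}$ and let $8L$ divide $N$. A \emph{small block} is a cube of vertices of side $w^2$ with corner in $w\Z^m$. For each of its vertices take the fraction of incident $n$-cells that lie in $z$, and let $D_z$ be the average of these fractions. Define $D_\omega$ in the same way, and put $D=(D_\omega-\lambda)/(1-\lambda)$. The block is \emph{low} if $D<\sigma/3$, a property of $\omega$ alone. It is \emph{typical} if $|D-D_z|\le a$ and $D_z\notin[a,2\sigma/3]$. A typical block is low if and only if $D_z<a$. A shift by $w$ in one direction changes $D_z$ by at most $1/w$. So two typical blocks related by such a shift are both low or both not low.

A \emph{large block} is a cube of vertices of side $4L$ with corner in $L\Z^m$. Let $y$ label its centre. A \emph{string} is a sequence of $\lceil L/30\rceil$ cells of $E\cap\Lambda_{3L}(y)$, with mutual $\ell^1$-distances more than $52$ and consecutive distances at most $54$. The block is \emph{heavy} if all its small blocks have $D_z<a$ and $z$ contains at least a quarter of some string. It is \emph{defective} if it is heavy or contains a small block that is not typical.

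\smallskip\noindent\textit{Claim 1.} The probability that all blocks of a family $\mathcal B$ are defective is at most $\exp(-(9/8)^m|\mathcal B|)$.

\noindent\textit{Proof of Claim 1.} Each of the following three events occurs in $u$ given non-touching blocks of one tiling with probability at most $e^{-Lu}$.

The first is $|D-D_z|>a$. Here we condition on $z$ and use Hoeffding's inequality.

The second is $D_z\in[a,2\sigma/3]$. A box $\Lambda_{m^2}(f)$ is a union of small blocks of the tiling, up to a fraction $O(1/m)$. So if the event occurs in all tiles, then $a/2\le\Pi z\le3\sigma/4$. Apply Lemma \ref{lem:gap} and the chessboard estimate, noting that $|E|/q=L\binom mn$.

The third is that a large block is heavy. If all $q$ tiles are heavy, then $\Pi z\le2a$. Choose a string in each tile and let $\Gamma$ consist of their cells that lie in $z$. There are at most $m^{CLq}$ choices, and $|\Gamma|\ge Lq/120$. Removing the clusters of $z$ that meet $\Gamma$ leaves a cycle. So Lemma \ref{lem:thin} bounds the probability by $m^{CLq}e^{-cmLq}\le e^{-Lq}$, and the chessboard estimate applies.

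Now select $u\ge8^{-m}|\mathcal B|$ blocks whose corners agree modulo $8L$. For each, specify which event occurs and where. At least $u/(3w^m)$ of them have the same event in the same tiling. The probability is thus at most $(3(4L)^m)^ue^{-w^mu/3}\le e^{-9^mu}$, which proves the claim.

\smallskip
A large block is \emph{traversed} if a cluster of $\core(\omega)$ meets $\Lambda_L(y)$ and leaves $\Lambda_{3L}(y)$. It is \emph{low} if all its small blocks are low. It is \emph{bad} if it is low and traversed, or if it contains a small block that is not typical.

\smallskip\noindent\textit{Claim 2.} The probability that all blocks of $\mathcal B$ are bad is at most $e^{-m^2|\mathcal B|}$.

\noindent\textit{Proof of Claim 2.} Condition on $\omega$ and consider a family of low traversed blocks. Each contains a string in $\core(\omega)$, obtained from a path by taking successive last exits from balls of radius $52$. Each cell of the core lies in $z$ with conditional probability $\frac12$. So each of these blocks is defective with conditional probability at least $\frac13$. With conditional probability at least $\frac15$, at least a sixth of them are therefore defective. Claim 1 and a union bound over subfamilies prove the claim.

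\smallskip
Take a subsequential limit, as $N\to\infty$, of the fields of bad and low blocks. Call two large blocks adjacent if their corners differ by at most $L$ in each coordinate. Adjacent blocks that are not bad are both low or both not low. By Claim 2, all clusters of bad blocks are finite. Their exterior boundaries are connected \cite{Tim}. Hence the blocks that neither lie in nor are surrounded by such a cluster form a connected set $\mathcal O$. By the Peierls bound, a given block lies in $\mathcal O$ with probability $1-o(1)$ as $m\to\infty$. The diameters of the components of the complement of $\mathcal O$ have exponential tails.

It follows that any two small blocks are both low or both not low with probability $1-o(1)$. Since the limit measure is mixing, the probability of being low is either $o(1)$ or $1-o(1)$. In the first case the density of $z$ is at least $2\sigma/3-o(1)$, so $v_n\ge3/5$. In the second case it is at most $a+o(1)$, so $v_n\le1/5$, and the blocks of $\mathcal O$ are low with probability $1-o(1)$. On that event no block of $\mathcal O$ is traversed. A cluster of $\core(\omega)$ of diameter $\sqrt\ell$ gives a path of traversed blocks of comparable diameter. The exponential tail bound and a union bound over $\Lambda_{3\ell}(0)$ finish the proof.
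\end{proof}

\begin{Corollary}\label{cor:lc}
There is $\lambda_c(n)$ with $|\lambda_c(n)-t|\le Cm^{-11/2}$ such that, for smooth $\lambda$ with $|\lambda-t|\le m^{-5}$, we have $v_n(\lambda)\le1/5$ if $\lambda<\lambda_c(n)$ and $v_n(\lambda)\ge3/5$ if $\lambda>\lambda_c(n)$. Moreover $\lambda_c(m-n)=\lambda_c(n)^*$.
\end{Corollary}
\begin{proof}
Since $\lambda p_n'(\lambda)$ increases, the alternative in Proposition \ref{prop:dich} changes at most once. Lemma \ref{lem:gap} gives $p_n(t)\le Cm^{-6}\log m$, while \eqref{eq:duality} gives $p_n(\lambda)\ge\log\frac{1+\lambda}{1+t}$. By convexity, $v_n(\lambda)\ge1-o(1)$ in the window once $\lambda\ge t+m^{-11/2}$. The same holds for $m-n$, for which $t$ is replaced by $2^{1-R}-1=t^*$. All assertions now follow from $v_n(\lambda)+v_{m-n}(\lambda^*)=1$.
\end{proof}

\subsection{Exponential decay below the jump}
From now on $m$, $n$ and $\lambda$ are fixed, and constants may depend on them. We may assume that $N$ is large. Say that $y$ is \emph{$\ell$-crossed} if $\omega$ contains a connected relative cycle of $\Lambda_{2\ell}(y)$ that meets $\Lambda_\ell(y)$ and leaves $\Lambda_{2\ell-2}(y)$.

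\begin{Prop}\label{prop:peierls}
Let $\lambda<\lambda_c(n)$ and $\zeta>0$. There are $\ell$ and $\ell'\ge2\ell$ with the following property. Let $\phi$ be $\phi_\lambda$ or a wired measure $\phi^1_{\Lambda,\lambda}$. Let $A$ be a set of vertices at mutual $\ell^\infty$-distance at least $\ell/2$, such that $\Lambda_{\ell'}(y)$ lies in the domain for every $y\in A$. Then
\[
\phi(\text{all }y\in A\text{ are $\ell$-crossed})\le\zeta^{|A|}.
\]
\end{Prop}
\begin{proof}
Choose smooth $\lambda_1<\lambda_2$ in $(\lambda,\lambda_c(n))$, close to $\lambda_c(n)$. Let $H_y$ be the least number of cells that must be added to $\omega$ to make $y$ $\ell$-crossed.

\smallskip\noindent\textit{Claim.} For large $\ell$ there is $\ell'$ such that $\phi^1_{\Lambda_{\ell'}(0),\lambda_1}(H_0)\ge c\ell^{1/4}$.

\noindent\textit{Proof of the claim.} Sample $\omega'$ from $\phi_{\lambda_2}$ and delete cells independently with probability $\epsilon$, so that the result $\omega$ dominates $\phi_{\lambda_1}$. Condition on $\omega'$, assume the event in Proposition \ref{prop:dich}, and write $K=\core(\omega')$. Let $r=\lceil\ell^{3/4}\rceil$ and $y\in\Lambda_{2\ell}(0)$. For $1\le i\le I=\lfloor\ell^{1/4}/40\rfloor$, put $\Lambda^i=\Lambda_{2r-i\lceil10\sqrt\ell\rceil}(y)$.

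Consider the relative cycles $x\subset\omega'$ of $\Lambda_{2r}(y)$ that contain no deleted cell outside $\Lambda^i$. Let $V_i$ be the space of their restrictions to $\Lambda^i\setminus K$. Suppose such an $x$ avoids $A_i=(\Lambda^i\setminus\Lambda^{i+1})\setminus K$. The clusters of $K$ are small, so no cluster of $x$ crosses the shell $\Lambda^i\setminus\Lambda^{i+1}$. The clusters of $x$ that meet $\Lambda^{i+1}$ are then cycles, and hence lie in $K$. Thus restriction to $A_i$ is injective on $V_i$.

It follows that $A_i$ contains $\dim V_i$ cells whose coordinates are linearly independent on $V_i$. Each is deleted with probability $\epsilon$, independently of $V_i$. Therefore $\E\dim V_{i+1}\le(1-\epsilon)\E\dim V_i$. By a union bound, with probability tending to one as $\ell\to\infty$, we have $V_I=0$ for all $y$. In that case no $y\in\Lambda_{2\ell}(0)$ is $r$-crossed in $\omega$.

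An $\ell$-crossing at $0$ contains $r$-crossings in $c\ell^{1/4}$ disjoint boxes. So $H_0\ge c\ell^{1/4}$ with $\phi_{\lambda_1}$-probability at least $0.8$. This event is local, and the wired measures have the same limit as $\phi_{\lambda_1}$. The claim follows.

\smallskip
Let $F=\sum_{y\in A}H_y$. This function is decreasing, and one cell changes it by at most $9^m$. Choose $h>0$ with $e^{9^mh}\frac\lambda{1-\lambda}=\frac{\lambda_1}{1-\lambda_1}$. For $0\le s\le h$, Holley's criterion shows that the measure proportional to $e^{-sF}\phi$ is dominated by the measure with parameter $\lambda_1$ on the same domain. By the claim, $F$ has mean at least $c\ell^{1/4}|A|$ under the tilted measure. This mean equals $-\frac d{ds}\log\phi(e^{-sF})$. Therefore
\[
\phi(F=0)\le\phi(e^{-hF})\le\exp(-ch\ell^{1/4}|A|),
\]
and we take $\ell$ large.
\end{proof}

Call $f\in E$ \emph{$r$-quiet} if every connected relative cycle $x$ of $\Lambda_r(f)$ with $f\in x\subset\omega\cup\{f\}$ lies in $\Lambda_{r-2}(f)$. Every such $x$ is then a cycle.

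\begin{Corollary}\label{cor:decay}
For $\lambda<\lambda_c(n)$ there are $c,C>0$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\phi^1_{\Lambda_r(f),\lambda}(f\text{ is not $r$-quiet})\le Ce^{-cr}$;
\item $\phi_\lambda(f\text{ lies on a connected cycle in $\omega$ with at least $s$ cells})\le Ce^{-cs}$;
\item $\phi_\lambda(\exists\,x\subset\omega:\partial x=\partial Q_r)\le Ce^{-cr^n}$, where $Q_r$ is an $n$-dimensional cube of side $r\le N/2$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Fix a maximal set of vertices at mutual $\ell^\infty$-distance at least $\ell/2$. Join two of them if their distance is at most $6\ell$. The degrees of this graph are bounded independently of $\ell$. So at most $C^u$ connected sets of size $u$ contain a given point. Take $\zeta$ small compared with this constant. Say that a chain \emph{visits} $y$ if it meets $\Lambda_\ell(y)$.

In (b), for large $s$ the cycle visits a connected set of at least $cs$ points, all of which are $\ell$-crossed. Proposition \ref{prop:peierls} and a union bound apply. In (a), we may require $f\in\omega$ at the cost of a factor $1/\lambda$. We then argue in the same way with a path in $x$ from $f$ to distance $r-2\ell'$.

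In (c), discard the clusters of $x$ that are cycles. The projection of $x$ to the $n$-dimensional coordinate torus containing $Q_r$ is $Q_r$ or its complement. So $x$ visits at least $cr^n$ points. Together with the $O(r^{n-1})$ points within distance $3\ell$ of $\partial Q_r$, they form a connected set, and all its other points are $\ell$-crossed. For large $r$, at least half of this set is $\ell$-crossed, and the union bound applies again.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eq}}
\begin{proof}
Let $n=k+1$ and $\lambda=\tanh\beta$, so that $\lambda^*=e^{-2\beta}$. Define $\beta_c$ by $\tanh\beta_c=\lambda_c(n)$. The high-temperature expansion gives
\[
Z_{\beta,N}=2^{|C_k|}(\cosh\beta)^{|E|}\sum_{\partial z=0}\lambda^{|z|},\qquad\mu(W_r)=\phi_\lambda(\exists\,x\subset\omega:\partial x=\partial Q_r).
\]
So (c) and (d) follow from Corollary \ref{cor:lc}, and (a) is Corollary \ref{cor:decay}(c).

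For (b), let $\beta>\beta_c$, so that $\lambda^*<\lambda_c(m-n)$. The form $d\tau$ has law proportional to $(\lambda^*)^{|z|}$ on the space $\mathcal C$ of exact forms. Hence $\mu(W_r)$ is the $\phi^{\mathcal C}_{\lambda^*}$-probability that every exact form in $\omega$ meets $Q_r$ in an even number of cells. This event is decreasing. We may thus pass to the larger measure $\phi^*$ defined by the closed forms. By duality, Corollary \ref{cor:decay}(b) applies to $\phi^*$.

Let $r_f$ be the $\ell^\infty$-distance from $f$ to $\partial Q_r$. Let $A_f$ be the decreasing event that every connected closed form in $\omega$ through $f$ lies in $\Lambda_{r_f-3}(f)$. It occurs if $f\notin\omega$, so $\phi^*(A_f)\ge\max(c,1-Ce^{-cr_f})$. A closed $n$-form supported in a box is the derivative of a form supported in the same box enlarged by $2$, since $n<m$. By Stokes' theorem, on $\bigcap_fA_f$ every closed form in $\omega$ therefore meets $Q_r$ evenly. The FKG inequality gives $\mu(W_r)\ge\prod_f\phi^*(A_f)\ge\exp(-Cr^k)$.
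\end{proof}

\section{Rapid mixing below the critical point}\label{sec:rapid}
Let $n=k+1$ and $\lambda=\tanh\beta<\lambda_c(n)$. The spin dynamics is not monotone. We therefore construct a contracting chain on pairs $(\tau,\omega)$ and compare it with Glauber dynamics.

\subsection{The random-cluster dynamics}
\begin{Lemma}\label{lem:wsm}
For $\Lambda=\Lambda_r(f)$, we have $\phi^1_{\Lambda,\lambda}(f\in\omega)-\phi^0_{\Lambda,\lambda}(f\in\omega)\le Ce^{-cr}$.
\end{Lemma}
\begin{proof}
It suffices to compare the probabilities of $f\in z$. By Corollary \ref{cor:decay}(a), we may disregard the event that the cluster of $f$ in $z$ leaves $\Lambda_{r-2}(f)$. Let $x\subset\Lambda_{r-2}(f)$ be a connected cycle through $f$. Let $\bar x$ consist of $x$ and all cells linked to it. For either boundary condition, the cluster of $f$ equals $x$ with probability $\lambda^{|x|}\Prob(z\cap\bar x=\emptyset)$.

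Given $\omega$, the event $z\cap\bar x=\emptyset$ has probability $2^{-j}$, where $j$ is the dimension of the restriction of $\{z\in\mathcal C:z\subset\omega\}$ to $\bar x$. This decreases with both $\omega$ and $\mathcal C$. So each $x$ is at most as likely under the wired measure as under the free one.
\end{proof}

A heat-bath update of a cell uses a uniform variable $U$. It puts the cell in $\omega$ if $U$ is at most the conditional probability. A \emph{sweep} is a deterministic sequence of updates that includes every cell. Let $X^+_{f,r}$ be the wired chain in $\Lambda_r(f)$ started full, and $X^-_{f,r}$ the free chain started empty, both driven by the same variables. Every chain in a larger domain that uses these variables stays between them. Let $\kappa(T,r)$ be the supremum, over $f$ and over sequences of $T$ sweeps, of the probability that $X^+_{f,r}$ and $X^-_{f,r}$ differ at $f$ at the end. It decreases in $T$ and in $r$.

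\begin{Lemma}\label{lem:MO}
For large $T$, we have $\kappa(T,T)\le e^{-\sqrt T}$.
\end{Lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:MO}
\kappa(2T,r+s)\le(2s+1)^m\kappa(T,r)^2+Ce^{-cs}.
\end{equation}
After $T$ sweeps, the two chains in $\Lambda_{r+s}(f)$ differ somewhere in $\Lambda_s(f)$ with probability at most $(2s+1)^m\kappa(T,r)$. Given this, they differ at $f$ after $T$ more sweeps with probability at most $\kappa(T,r)$. Otherwise, both agree on $\Lambda_s(f)$ with a stationary chain $Y$ in $\Lambda_{r+s}(f)$. From then on they lie between the free and wired chains in $\Lambda_s(f)$ started from $Y$. The laws of those two chains stay between $\phi^0_{\Lambda_s(f),\lambda}$ and $\phi^1_{\Lambda_s(f),\lambda}$. Lemma \ref{lem:wsm} gives \eqref{eq:MO}.

In a fixed box, each sweep makes the free and the wired chain forget their initial states with probability bounded below. So Lemma \ref{lem:wsm} also shows that $\kappa(T_0,r_0)\le\kappa_0$ for suitable $T_0,r_0$, with $\kappa_0$ as small as we like. Iterate \eqref{eq:MO} with $s_i=\lceil C(3/2)^i\log(1/\kappa_0)\rceil$. This yields $\kappa(2^iT_0,r_i)\le\kappa_0^{(3/2)^i}$ with $r_i=O((3/2)^i)$. Since $3/2>\sqrt2$, the lemma follows.
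\end{proof}

\subsection{Removing disagreements between spins}
Distances in the rest of this section are $\ell^\infty$-distances.

\begin{Lemma}\label{lem:erase}
Let $A\ge4$ and $T\ge2$, and put $U=\Lambda_{2AT}(y)$ and $B=\Lambda_{3AT}(y)$. Suppose that all $n$-cells of $\Lambda_{3AT+1}(y)$ are $T$-quiet. Let $\xi$ be a $k$-form with $d\xi=0$ on $\omega\cap B$. Then there is a $k$-form $\chi$ supported in $B$, with $d\chi=0$ on $\omega$, that equals $\xi$ on $U$ and vanishes at distance more than $4T$ from $\xi\cap B$.
\end{Lemma}
\begin{proof}
Let $V$ be the set of $k$-cells that lie outside $B$ or at distance more than $4T$ from $\xi\cap B$. We prescribe $\chi=\xi$ on $U$ and $\chi=0$ on $V$; these agree on $U\cap V$. By linear duality, a solution exists if $\xi(\partial x\cap U)=0$ for every $x\subset\omega$ with $\partial x\subset U\cup V$.

Given such an $x$, discard its cells with no face in $B$, and then its clusters that are cycles. Every remaining cell $f$ is within distance $T$ of $U\cup V$. Otherwise $x\cap\Lambda_T(f)$ would be a relative cycle, and quietness would make the cluster of $f$ a cycle.

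Let $x_1$ consist of the cells of $x$ within distance $T$ of $U$. Then $\partial x_1=\partial x$ on $U$. A cell of $\partial x_1\setminus U$ lies in $V$ or is a face of $x\setminus x_1$. So it is within distance $T+1$ of both $U$ and $V$, and $\xi$ vanishes on it. Therefore $\xi(\partial x\cap U)=\xi(\partial x_1)=d\xi(x_1)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mix}(a)}
\begin{proof}
Let $\mathbf P$ be the Edwards--Sokal measure \cite{HiSh,DS1}. Sample $\tau$ from $\mu$, and put each $f$ with $d\tau(f)=0$ in $\omega$ independently with probability $\lambda^+=1-e^{-2\beta}$. The law of $\omega$ is $\phi_\lambda$.

Fix a large $T$. We use two kinds of updates, each of which resamples some variables from $\mathbf P$ given the others. A \emph{cell update} at $f$ resamples $\omega_f$ and the spins in $\Lambda_{2T}(f)$. A \emph{box update} at $y$ resamples the spins in $\Lambda_{3AT}(y)$, where $y$ ranges over a maximal $AT$-separated set. A \emph{layer} is a family of updates that are too far apart to interact. The cell updates can be split into $CT^m$ layers. The box updates can be split into $q$ layers, with $q$ depending only on $m$. Take $A=4q+4$.

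One step of our chain consists of the $q$ box layers, then $T$ passes through the cell layers, and then this whole sequence in reverse order. Its transition operator $\mathcal P$ is self-adjoint in $L^2(\mathbf P)$.

\smallskip\noindent\textit{Claim.} There is a coupling of one step from any two states with the following properties. At any given cell $o$, the final states differ with probability at most $T^Ce^{-\sqrt T}$. They agree at $o$ if the initial states agree within distance $T^C$ of $o$.

\noindent\textit{Proof of the claim.} In a cell update, sample $\omega_f$ first from a uniform variable, then the spins, using the same randomness in both copies. The allowed spin configurations form an affine space, on which $d\tau(f)$ is either balanced or constant. If it is balanced, $f$ is put in $\omega$ with probability $\lambda$. It is constant exactly when some chain $x$ with $f\in x\subset\omega\cup\{f\}$ has no boundary in $\Lambda_{2T}(f)$. The probability is then $\lambda^+$ or $0$.

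This has two consequences. First, in both copies $\omega$ stays below $X^+_{g,T}$ for every $g$. Second, if $f$ is $T$-quiet, then $d\tau(f)$ is constant exactly when $f$ lies on a cycle in $\omega\cup\{f\}$, and the constant is $0$. So at a quiet cell the update of $\omega_f$ is the heat-bath update for $\phi_\lambda$.

Let $Y$ be a stationary heat-bath chain for $\phi_\lambda$, driven by the same uniform variables. It lies above every $X^-_{g,T}$. Use Lemma \ref{lem:MO}, Corollary \ref{cor:decay}(a) for $Y$, and a union bound. Except with probability $T^Ce^{-\sqrt T}$, the following holds throughout the second $T$ passes: both copies lie below $Y$ on $\Lambda_{20qAT}(o)$, and all cells of this box are $T$-quiet in $Y$. On $\Lambda_{19qAT}(o)$, all cells are then quiet in both copies, and both perform heat-bath updates. Apply Lemma \ref{lem:MO} again, to the chains $X^\pm_{g,T}$ restarted at the halfway time. With the same error, the two copies of $\omega$ end up equal on $\Lambda_{18qAT}(o)$.

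A box update adds to $\tau$ a uniform form supported in the box whose derivative vanishes on $\omega$. Use the same randomness in both copies. In addition, suppose that the two copies of $\omega$ agree on $\Lambda_{4AT}(y)$ and the quietness hypothesis of Lemma \ref{lem:erase} holds. In that case, first add to the second copy the form $\chi$ given by the lemma, with $\xi$ the difference of the two spin configurations. This does not change the law of the update. It removes all disagreements in $\Lambda_{2AT}(y)$ and spreads the others by at most $4T$.

Among the final $q$ layers, one removes all disagreements within distance $AT$ of $o$. The later layers bring them back by at most $4qT<AT$. This proves the first property. Every update is coupled by a rule of range $CT$ that preserves agreement, and there are at most $CT^{m+1}$ layers. This proves the second property.

\smallskip
Fix $T$ so large that $T^Ce^{-\sqrt T}(2T^C+1)^m\le\frac12$. By the claim, each step at least halves the largest probability of disagreement at a cell. Hence $\mathcal P$ has norm at most $\frac12$ on functions of mean zero.

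Write $\mathcal P$ as the product of the layer projections $P_i$. Their number does not depend on $N$. For a function $F$ of $\tau$ with mean zero,
\[
\tfrac12\|F\|\le\|F-\mathcal PF\|\le\sum_i\|F-P_iF\| .
\]
Each $P_i$ is a product of commuting projections, one for each update in the layer. If $B$ denotes the box of spins of an update, it follows that
\[
\|F-P_iF\|^2\le\sum_B\mu\big(\Var(F\mid\tau|_{B^c})\big)\le C\sum_B\sum_{a\in B}\mu(\Var_aF).
\]
The last step holds because the conditional law on $B$ is within a bounded factor of the uniform law. Thus $t^N_{\rm rel}\le C$, and \eqref{eq:relmix} bounds the mixing time.
\end{proof}

\section{Slow mixing above the critical point}\label{sec:slow}
It remains to combine Corollary \ref{cor:decay} with Malacan's bottleneck. A \emph{vortex cluster} of $\tau$ is a component of $d\tau$, where two $(k+1)$-cells are adjacent if they are faces of a common $(k+2)$-cell. We use the following result, which holds for every $\beta$.

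\begin{Lemma}[{\cite[Lemmas 4.5 and 4.8]{Mal}}]\label{lem:mal}
Let $k\le m-2$ and let $N$ be large. There is $g(N)\ge cN^{m-k-1}$ with the following property. Let $\Omega^L$ be the set of configurations having a vortex cluster of at least $g(N)$ cells. Then there is a set $\Omega_1$, disjoint from $\Omega^L$, with
\[
\mu(\Omega_1)=2^{-\binom mk}\big(1-\mu(\Omega^L)\big),
\]
such that every single-spin flip leaving $\Omega_1$ ends in $\Omega^L$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:mix}(b)]
Let $\beta>\beta_c$, so that $e^{-2\beta}<\lambda_c(m-k-1)$. By \eqref{eq:sector} and duality, the law of $d\tau$ has bounded density with respect to the gas of $(m-k-1)$-cycles with parameter $e^{-2\beta}$. A vortex cluster corresponds to a connected cycle. Corollary \ref{cor:decay}(b) and a union bound therefore give
\[
\mu(\Omega^L)\le CN^m\exp(-cN^{m-k-1}).
\]
Take $F=\one_{\Omega_1}$. By Lemma \ref{lem:mal}, its variance is bounded below for large $N$, while $\sum_a\mu(\Var_aF)\le|C_k|\,\mu(\Omega^L)$. This proves the bound on $t^N_{\rm rel}$, and \eqref{eq:relmix} gives the bound on $t^N_{\rm mix}$.
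\end{proof}

\end{document}
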